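\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{pb}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fN}{\mathfrak{N}}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Congruence covers of line arrangements and torsion in their first homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd prime $p$, we construct two complex line arrangements with isomorphic intersection lattices whose congruence covers of level $p^r$ have different $p$-torsion in their first homology, for all $r\geq1$. The same holds for their Hirzebruch covering surfaces when $p^r>3$. Thus the integral homology of finite abelian covers of an arrangement complement is not combinatorially determined, already in degree one.
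\end{abstract}

\maketitle

\section*{Introduction}

Let $\A$ be a line arrangement in $\CC\PP^2$, with complement $M$ and fundamental group $G$. The cohomology ring of $M$ depends only on the intersection lattice~\cite{OS}, whereas $G$ does not~\cite{Ryb}. The homology of the finite abelian covers of $M$ is an intermediate invariant. The basic such cover is the \emph{congruence cover} $M_N$, defined by $G\to H_1(M;\ZZ/N)$. Completing it to a branched cover of the plane and resolving the singularities gives the \emph{Hirzebruch covering surface} $Y_N$~\cite{Hz}. The first Betti numbers of these spaces were studied by Hironaka~\cite{Hir} and Sakuma~\cite{Sak}; see Suciu's survey~\cite{Suc01}.

The following problem is recorded as open by Liu and Xie~\cite{LX} and, in 2026, by Xie~\cite{Xie}. For the Milnor fiber it was posed by Denham and Suciu~\cite{DS}.

\begin{pb}\label{pb:covers}
Does the intersection lattice determine the homology of the finite covers of an arrangement complement, and in particular its torsion?
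\end{pb}

Several partial results are known. In characteristic prime to the degree of an abelian cover, its first Betti number is computed by the characteristic varieties~\cite{MS}. Torsion does occur~\cite{CDS,DS,Yos}, but the mod~$2$ Betti numbers of double covers are combinatorial~\cite{Yos}, and suitable conditions on the lattice exclude torsion from cyclic covers~\cite{LX,Xie}.

The negative results concern non-abelian quotients of $G$. Artal, Guerville-Ball\'e and Viu-Sos~\cite{AGV} found by computer two lattice-isomorphic arrangements that differ by a $2$-torsion element in the fourth lower central series quotient, represented by an iterated commutator of four meridians. Suciu~\cite{Suc26} deduced that the profinite completion of $G$ is not combinatorial. Neither result determines the homology of an abelian cover.

We answer Problem~\ref{pb:covers} in the negative, for the first homology of congruence covers and of Hirzebruch surfaces. For each odd prime $p$ we build a lattice-isomorphic pair $\A^\pm$. Theorem~\ref{thm:main} shows that $H_1(M_N;\ZZ)$ has the same rank but different $p$-torsion for the two arrangements, for every power $N>1$ of $p$. The same is true of $H_1(Y_N;\ZZ)$ if $N>3$.

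The starting idea is that of~\cite{AGV}: a fourfold commutator of meridians survives in one realization and dies in the other. In our examples this is decided by the linking invariant of a triangle of lines, which was introduced in~\cite{AFG} and expressed through points on the triangle in~\cite{GV}. As in~\cite{ACCM}, we compare the two groups through their Alexander invariants. The homology of $M_N$ involves this module in high degrees too, so we design the arrangements to make everything above the critical degree come from pencils. The required calculations are done by hand in Appendix~\ref{sec:appendix}.

\medskip
\noindent\textbf{Conventions.} Throughout, $p$ is an odd prime and $[g,g']=gg'g^{-1}g'^{-1}$. A \emph{multiple point} lies on at least three lines of the arrangement. Indices $i,j,k$ are taken in $\{1,2,3\}=\ZZ/3$, and are distinct when they occur together.

\numberwithin{thm}{section}

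\section{Alexander invariant and congruence covers}

Let $m_a$ be a meridian of the line $a\in\A$. For a multiple point $Q$, let $z_Q$ be a meridian of the exceptional curve of the blow-up at $Q$. The group $H=G/G'$ is generated by the $m_a$, subject to $\sum m_a=0$, and $z_Q=\sum_{a\ni Q}m_a$ in $H$.

\subsection{The Alexander invariant and its linearization}

Let $\Bbbk$ be $\FF_p$ or $\ZZ_{(p)}$, let $I\subset\Bbbk[H]$ be the augmentation ideal, and let $\Lambda$ be the localization of $\Bbbk[H]$ at $(p,I)$. We work with the localized Alexander invariant
\[
B=(G'/G'')\otimes_{\ZZ[H]}\Lambda .
\]
Write $x_g=g-1\in\Lambda$. By the Crowell sequence, $B$ embeds in a module equipped with a crossed homomorphism $d$ from $G$, and $[g,g']=x_g\,dg'-x_{g'}\,dg$. In particular,
\[
[g^N,g']=\nu_g[g,g'],\qquad \nu_g=1+g+\dots+g^{N-1}.
\]

The associated graded ring of $\Lambda$ is $S=\Bbbk[x_a:a\in\A]/(\sum x_a)$. Let $\fB$ be the graded $S$-module generated in degree $0$ by symbols $[a,b]=-[b,a]$, for $a,b\in\A$, with relations
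\begin{gather}
x_a[b,c]+x_b[c,a]+x_c[a,b]=0,\tag{J}\\
\textstyle\sum_{b\ni Q}[a,b]=0\quad\text{for every singular point $Q$ and every } a\ni Q.\tag{R}
\end{gather}
Thus $[a,b]=0$ at a double point, and $\sum_{c\ni Q}x_c$ annihilates $[a,b]$ if $a,b\ni Q$. The module $\fB$ depends only on the lattice, and it surjects onto $\gr B=\bigoplus I^nB/I^{n+1}B$. For a free group, the analogous module with relations (J) alone is isomorphic to $\gr B$. See~\cite{CS,PS} for these facts.

The next lemma is an elementary form of the weight arguments used in~\cite{CH}.

\begin{lem}\label{lem:real}
If $\A$ is real and $\Bbbk=\FF_p$, then $\fB_n\to\gr_nB$ is bijective for $n\le2$.
\end{lem}

\begin{proof}
Let $F$ be the fundamental group of the complement of $\A$ in a generic real line, with a real base point. By Randell's presentation~\cite{Ran}, $F\to G$ is onto and induces an isomorphism on $H_1$. Its kernel is normally generated by elements $\rho_l$ whose classes in $\bigwedge^2H\otimes\FF_p$ form a basis of the span of the relations (R).

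Let $B_F$ be the Alexander invariant of $F$ modulo $I^3$, and let $\mathcal R$ be the submodule generated by the $\rho_l$. Then $B/I^3B=B_F/\mathcal R$. Complex conjugation gives a semilinear involution $\tau$ of $B_F$ that preserves $\mathcal R$. It acts as $-1$ on $H$, hence as $(-1)^n$ on $\gr_nB_F$.

The $\rho_l$ are independent modulo $IB_F$, so $\mathcal R\cap IB_F=I\mathcal R$. By Nakayama's lemma we may replace $\rho_l$ by $(\rho_l+\tau\rho_l)/2$. The ideal $I$ is generated by the $\tau$-odd elements $y_a=(m_a-m_a^{-1})/2$. Hence every $r\in\mathcal R$ can be written $r_0+r_1+r_2$, where $r_n$ is a combination of the $\rho_l$ with coefficients of degree $n$ in the $y_a$. If $r\in IB_F$, then $r_0=0$. If $r\in I^2B_F$, then $r_1$ is both odd and even, so $r_1=0$ as well. Therefore $\gr\mathcal R$ is generated by the relations (R).
\end{proof}

\begin{lem}\label{lem:triangle}
Let $D_1,D_2,D_3\in\A$ meet pairwise in double points, and put $x_i=x_{D_i}$. Let $\gamma$ be a loop in $M$ that follows this triangle once around, with class $\sum\gamma_am_a$. Then
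\[
\theta=\textstyle\sum_a\gamma_a\,x_1x_2[a,D_3]\in\fB_2
\]
maps to zero in $\gr_2B$.
\end{lem}

\begin{proof}
Base $\gamma$ near $D_1\cap D_2$, and take commuting meridians $m_1,m_2$ there. Following $D_2$ to the next vertex, we find a meridian $m_3$ of $D_3$ that commutes with $m_2$. Following $D_1$, we find a meridian that commutes with $m_1$. For a suitable orientation of $\gamma$, it is $\gamma m_3\gamma^{-1}=[\gamma,m_3]m_3$. Hence
\[
x_1dm_2=x_2dm_1,\qquad x_2dm_3=x_3dm_2,\qquad x_1(dm_3+[\gamma,m_3])=x_3dm_1 .
\]
These give $x_1x_2[\gamma,m_3]=0$, already in $G'/G''$.
\end{proof}

\subsection{Pencils}\label{sec:pencils}

We use two kinds of pencils $X$.
\begin{itemize}
\item A multiple point. Its \emph{fibers} are the lines of $\A$ through it.
\item A \emph{quadrangle}, that is, six lines of $\A$ joining four points in general position. Its fibers are the three pairs of opposite sides, which belong to a pencil of conics.
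\end{itemize}
In both cases we obtain a map from $M$ to a sphere with one puncture for each fiber, and a surjection $G\to F_X$ onto a free group. We write $H_X$, $B_X$, $\fB_X$ for the objects attached to $F_X$.

A meridian $m_a$ maps to a loop around the corresponding puncture if $a\in X$, and to $1$ otherwise. The element $z_Q$ maps to $1$ if $Q$ is a base point. Otherwise the lines of $X$ through $Q$ lie in one fiber, and $z_Q$ maps to the corresponding loop raised to the number of these lines. Thus the lattice determines all these images up to conjugacy.

\subsection{Homology of the covers}

Let $\Bbbk=\FF_p$ and let $N>1$ be a power of $p$. Put $K=\pi_1(M_N)$. The surface $Y_N$ is a smooth branched cover of the blow-up of the plane at the multiple points. Its fundamental group is the quotient of $K$ by all $G$-conjugates of the $m_a^N$ and $z_Q^N$.

Let $I_N$ be the ideal generated by the elements $g^N-1=x_g^N$. Define two submodules of $B$:
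\[
W=I_NB+\sum_{a,b}\Lambda\,[m_a^N,m_b^N],\qquad
U=\sum_{g\in\{m_a,z_Q\}}\ \sum_{g'\in G}\Lambda\,[g^N,g'].
\]
Since $\nu_g=x_g^{N-1}$, we have $W\subset I^3B$, and $U\subset I^3B$ if $N>3$.

\begin{lem}\label{lem:covers}
If $\A$ contains a quadrangle and has $s$ multiple points, then
\[
\dim H_1(M_N;\FF_p)=|\A|-1+\dim B/W,\qquad \dim H_1(Y_N;\FF_p)=\dim B/U-s-1 .
\]
\end{lem}

\begin{proof}
The group $K$ is generated by $G'$ and the $m_a^N$, and $K/G'=NH$ is free abelian. So the image of $K'$ in $B$ is $W$, which gives the first formula. Localizing changes nothing, because a power of $I$ annihilates the quotient modulo $p$.

Modulo $G''$ and the commutators defining $U$, the elements $m_a^N$ and $z_Q^N$ are central and $K$ is abelian. Hence $H_1(Y_N;\FF_p)$ is the quotient of $B/U$ by the words in these elements that are trivial in $H$. These words are generated by
\[
w_Q=z_Q^{-N}\prod_{a\ni Q}m_a^N\qquad\text{and}\qquad w_\infty=\prod_am_a^N .
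\]
It remains to show that these $s+1$ elements are independent modulo $U$.

Fix a pencil $X$ and one of its punctures, and consider the level $N$ congruence cover of the punctured sphere. In its homology with coefficients in $\FF_p$, the only relation among the loops around the punctures is their total sum. The number of punctures above the chosen one is divisible by $p$. Counting those punctures therefore defines a linear form on the span of the loops, and this form vanishes on the image of $U$.

The form takes the value $1$ on $w_Q$ if $Q$ is a base point of $X$, and $0$ otherwise. On $w_\infty$ it takes the value $1$ for a point and $2$ for a quadrangle. So if $\sum c_Qw_Q+c_\infty w_\infty\in U$, then $c_Q=-c_\infty$ for all $Q$, and $-4c_\infty+2c_\infty=0$. All the coefficients vanish.
\end{proof}

\section{An explicit family of examples}

\subsection{Definition of the examples}

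Let $\Theta$ be the Cayley graph of a finite quotient of $\ZZ/2*\ZZ/2*\ZZ/2$. By residual finiteness, we may assume that $\Theta$ is bipartite and has girth greater than $30p^2$. Its vertices are black or white, and its edges have three types. Choose white vertices $o_1,\dots,o_p$ at mutual distances greater than $10p$.

For each $i$, identify the $p$ edges of type $i$ at $o_1,\dots,o_p$ to one element $R_i$. Let $\mathcal P$ be the set of edges after this identification. Every vertex other than the $o_l$ defines a \emph{block} $L=\{P_1,P_2,P_3\}\subset\mathcal P$, with $P_i$ of type $i$. Two elements of $\mathcal P$ are \emph{adjacent} if they lie in a common block.

Each element lies in at least two blocks, and two blocks share at most one element. The adjacency graph has no $4$-cycle, and its only triangles are the blocks. Put $n_L=1$ for black blocks and $n_L=-1$ for white ones. Then
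\begin{equation}\label{eq:weights}
\sum_{L\ni P}n_L=\begin{cases}p&\text{if }P\in\{R_1,R_2,R_3\},\\0&\text{otherwise.}\end{cases}
\end{equation}

For $\lambda^p=1$, let $V_\lambda$ be the set of maps $\alpha:\mathcal P\to\CC^*$ with product $1$ on every block and with $\alpha(R_1)\alpha(R_2)\alpha(R_3)=\lambda$.

Let $e_1,e_2,e_3$ be the standard basis of $\CC^3$. Let $D_i$ be the line through $e_{i+1}$ and $e_{i+2}$, and let $O=[1:1:1]$. Given $\alpha\in V_\lambda$, place each $P$ of type $i$ on $D_i$, at the zero of a linear form $\ell$ with
\[
\ell(e_{i+1})/\ell(e_{i+2})=\alpha(P).
\]
The three points of a block are then collinear. Put $h_P=OP$. For $c\in\ZZ/3$, call $P^c=h_P\cap D_{i+c}$ a \emph{grid point} of \emph{color} $c$. The arrangement $\A(\alpha)$ consists of:
\begin{itemize}
\item the three lines $D_i$;
\item the \emph{verticals}, namely the $h_P$ and one more generic line $h_\infty$ through $O$;
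\item for each block $L$, the \emph{long line} through $P_1^0,P_2^0,P_3^0$, also denoted by $L$;
\item for each block and for $c=1,2$, the three sides of the triangle $P_1^cP_2^cP_3^c$, called \emph{short lines}.
\end{itemize}
Long and short lines are called \emph{transversals}. Each has a color and belongs to a block. The six short lines of a block are the lines $T_{ij}$ joining $D_i\cap h_{P_k}$ to $D_j\cap h_{P_i}$.

The next four propositions are proved in Appendix~\ref{sec:appendix}.

\begin{propo}\label{prop:lattice}
The set $V_\lambda$ is a non-empty irreducible variety, with a dense set of points over $\QQ(\lambda)$. For generic $\alpha\in V_\lambda$, the multiple points of $\A(\alpha)$ are $O$ and the grid points, and they lie only on the lines prescribed above. In particular, the lattice does not depend on $\lambda$.
\end{propo}

Let $\A^+$ be such a generic arrangement with $\lambda=1$, defined over $\QQ$. Let $\A^-$ be one with $\lambda=e^{2\pi\sqrt{-1}/p}$.

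Suppose that a transversal $T$ meets a line $z$ in a double point. Let $\Gamma(T,z)$ be the bipartite graph whose vertices are the multiple points of $T$ and of $z$, and whose edges are the lines of $\A^\pm$ joining a vertex on $T$ to a vertex on $z$.

\begin{propo}\label{prop:graph}
The graph $\Gamma(T,z)$ has at most one cycle. If it has one, then $z$ is a vertical, and this cycle together with $T$ and $z$ forms a quadrangle $OA_1A_2A_3$. Here $T=A_1A_2$, $z=OA_3$, the points $A_i$ have the same color, and $A_1A_3$ is a transversal. Either $A_2A_3$ is one of the $D_i$, or $A_1A_2A_3$ is a triangle of short lines.
\end{propo}

Let $\X$ be the set of pencils consisting of the multiple points and these quadrangles. A fiber of a quadrangle is \emph{special} if it consists of a transversal and a vertical. Every quadrangle in $\X$ has at least two special fibers.

The two lines of a special fiber meet in a double point, since a transversal has at most one grid point on each vertical and all its grid points have one color. By uniqueness of the cycle, \emph{no other member of $\X$ contains both lines of a special fiber}.

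\begin{propo}\label{prop:high}
The map $\fB_n\to\bigoplus_{X\in\X}(\fB_X)_n$ is injective for $n\ge3$.
\end{propo}

\begin{propo}\label{prop:form}
For $\Bbbk=\FF_p$, there is a linear form $\varphi$ on $\fB_2$ such that $\varphi(x_1x_2[a,D_3])$ equals $-n_L$ if $a$ is a long line $L$, and equals $0$ for all other lines $a\neq h_\infty$.
\end{propo}

\subsection{Main results}

Following~\cite{CS}, we compare $B$ with the modules of the pencils, through the map $\psi:B\to\bigoplus_{X\in\X}B_X$. For a line $a$, let $B^a\subset B$ be generated by the commutators $[m_a,g]$, $g\in G$. Let $B_X^a$ be its image in $B_X$.

\begin{lem}\label{lem:psi}
For both $\A^+$ and $\A^-$, and for both choices of $\Bbbk$:
\begin{enumerate}
\item $\psi(IB^a)=\bigoplus_{X\ni a}IB_X^a$ for every line $a$, and hence $\psi(IB)=\bigoplus_X IB_X$;
\item $\psi$ restricts to an isomorphism $I^3B\to\bigoplus_X I^3B_X$.
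\end{enumerate}
\end{lem}

\begin{proof}
The module $IB_X^a/I^2B_X^a$ is spanned by the elements $x_g[m_a,g']$, which are bilinear in the classes of $g$ and $g'$. By Nakayama's lemma, it suffices for (1) to show that
\[
H\otimes H\longrightarrow\bigoplus_{X\ni a}H_X\otimes(H_X/\ZZ m_a)
\]
is onto.

Let $X\ni a$ be a quadrangle, with a special fiber $\{b,b'\}$. If $a\notin\{b,b'\}$, take $m_b\otimes m_{b'}$. If $a=b'$, take $m_b\otimes m_c$ with $c$ in another fiber of $X$. In both cases the tensor has a non-zero image only in the summand of $X$. Two special fibers give a basis of that summand.

It remains to reach the summands of the multiple points $Q\in a$. The tensors $m_b\otimes m_c$ with $b,c\ni Q$ and $c\ne a$ generate the summand of $Q$, and they vanish in those of the other points of $a$. This proves (1).

In (2), surjectivity follows from (1). By Proposition~\ref{prop:high}, $\gr\psi$ is injective in degrees at least $3$, so injectivity follows from Krull's intersection theorem.
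\end{proof}

\begin{thm}\label{thm:main}
Let $N>1$ be a power of $p$.
\begin{enumerate}
\item The congruence covers of $\A^+$ and $\A^-$ have the same first Betti number, and
\[
\dim H_1(M_N^+;\FF_p)>\dim H_1(M_N^-;\FF_p).
\]
\item If $N>3$, their Hirzebruch surfaces have the same first Betti number, and
\[
\dim H_1(Y_N^+;\FF_p)>\dim H_1(Y_N^-;\FF_p).
\]
\end{enumerate}
\end{thm}

\begin{proof}
We identify the groups $F_X$ for the two arrangements by isomorphisms that match the conjugacy classes of the puncture loops. In the first three steps, $\Bbbk=\FF_p$.

\smallskip
\emph{Step 1: low degrees.} Consider the triangle $D_1,D_2,D_3$ in $\A^-$, with $\gamma$ and $\theta$ as in Lemma~\ref{lem:triangle}. Write the class of $\gamma$ in the basis $(m_a)_{a\neq h_\infty}$. Let $\ell_L$ and $\ell_\infty$ be equations of $L$ and $h_\infty$. Then $-\varphi(\theta)$ is the reduction modulo $p$ of the winding number $\kappa=\sum n_L\gamma_L$ of
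\[
f=\prod_L(\ell_L/\ell_\infty)^{n_L}
\]
along $\gamma$. To compute $\kappa$, we may push $\gamma$ onto the triangle.

By~\eqref{eq:weights}, the restriction of $f$ to $D_i$ is a constant multiple of $(\ell_i/\ell_\infty)^p$, where $\ell_i$ vanishes at $R_i$. Continuing $f^{1/p}$ around the triangle gives
\[
e^{\pm2\pi\sqrt{-1}\kappa/p}=\prod_i\frac{\ell_i(e_{i+1})}{\ell_i(e_{i+2})}=\prod_i\alpha(R_i)=\lambda\ne1 .
\]
So $\theta\neq0$ in $\fB_2$, while $\theta$ maps to zero in $\gr_2B^-$. Since $\A^+$ is real, Lemma~\ref{lem:real} yields
\begin{equation}\label{eq:low}
\dim B^+/I^3B^+=\dim\fB_{\le2}>\dim B^-/I^3B^- .
\end{equation}

By Lemma~\ref{lem:psi}(2) and the inclusion $W\subset I^3B$,
\[
\dim B/W=\dim B/I^3B+\dim\Big(\bigoplus I^3B_X\Big)\Big/\psi(W).
\]
The same holds for $U$ if $N>3$. In view of~\eqref{eq:low} and Lemma~\ref{lem:covers}, both inequalities will follow once we know that $\psi(W)$ and $\psi(U)$ are the same for the two arrangements.

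\smallskip
\emph{Step 2: the submodule $\psi(W)$.} By Lemma~\ref{lem:psi}(1), it contains $\bigoplus I_NIB_X$. It is generated by the images of the elements $x_{m_a}^N[m_b,m_c]$ and $[m_a^N,m_b^N]$. Modulo $I_NIB_X$, these images depend only on the classes of the meridians in $H_X$.

This is clear for the first family. For the second, multiplying $g$ on the left by $w\in F_X'$ changes $[g^N,g'^N]$ by $-x_{g'}^N\nu_gw$, which lies in $I_NIB_X$. Hence $\psi(W^+)=\psi(W^-)$.

\smallskip
\emph{Step 3: the submodule $\psi(U)$.} Let $U_X\subset B_X$ be generated by the $[\delta^N,g]$, where $\delta$ is a puncture loop and $g\in F_X$. Then $\psi(U)\subset\bigoplus U_X$. Multiplying Lemma~\ref{lem:psi}(1) by $\nu_{m_a}$ and summing over $a$ shows that $\psi(U)\supset\bigoplus IU_X$.

Modulo $IU_X$, we have $[\delta^{rN},g]\equiv r[\delta^N,g]$. This element is additive in $g$ and does not change when $\delta$ is conjugated. By Section~\ref{sec:pencils}, the lattice therefore determines the images of the generators of $U$ in $\bigoplus U_X/IU_X$. Hence $\psi(U^+)=\psi(U^-)$.

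\smallskip
\emph{Step 4: Betti numbers.} Take $\Bbbk=\ZZ_{(p)}$. We have $H^1(M_N;\CC)=\bigoplus_{\xi^N=1}H^1(G;\CC_\xi)$, where $\xi$ runs over characters of $H$. The trivial character contributes $|\A|-1$ to $b_1(M_N)$ and nothing to $b_1(Y_N)$.

For $\xi\ne1$, the line $\CC_\xi$ is a $\Lambda$-module on which some element of $I$ acts invertibly. So
\[
H^1(G;\CC_\xi)=\operatorname{Hom}_\Lambda(B,\CC_\xi)=\operatorname{Hom}_\Lambda(I^3B,\CC_\xi).
\]
By Lemma~\ref{lem:psi}(2), this is the sum of the $H^1(F_X;\CC_\xi)$ over those $X$ through which $\xi$ factors.

There is at most one such $X$. Indeed, $\xi$ is non-trivial on at least two fibers of $X$. For a quadrangle one of them is special, and for a point two lines determine the point.

Thus $H^1(G;\CC_\xi)$ is the same for both arrangements. So is the subspace of classes that extend to $Y_N$: it consists of the classes restricting to zero on all the cyclic groups $\langle m_a\rangle$ and $\langle z_Q\rangle$, and Section~\ref{sec:pencils} applies again.
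\end{proof}

\begin{cor}
For every odd prime power $N$, the torsion of $H_1(M_N;\ZZ)$ is not determined by the intersection lattice. In particular, Problem~\ref{pb:covers} has a negative answer for abelian covers of line arrangement complements.
\end{cor}

\begin{cor}
For every odd prime power $N>3$, the torsion of $H_1(Y_N;\ZZ)$ is not determined by the intersection lattice. In particular, the lattice does not determine the homotopy type of the Hirzebruch surface.
\end{cor}

\begin{rmk}
The Chen group $\gr_4(G/G'')$ is the degree $2$ part of the graded integral Alexander invariant~\cite{Mas}. Step~1 shows that its reduction modulo $p$ has dimension $\dim\fB_2$ for $\A^+$ and smaller dimension for $\A^-$. Its rank is combinatorial~\cite{PS}, so the torsion of the Chen groups is not combinatorial either.
\end{rmk}

\begin{rmk}
The proof uses that $p$ is odd, and $\A^-$ is not real. Our covers are not cyclic, so the theorem does not decide the corresponding question for the Milnor fiber of a line arrangement.
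\end{rmk}

\section{Appendix}\label{sec:appendix}

\subsection{Proof of Proposition~\ref{prop:lattice}}

We use two facts about graphs.

The first is a theorem of Nedela and \v{S}koviera~\cite{NS}: the cyclic edge-connectivity of a connected cubic vertex-transitive graph equals its girth. Hence deleting at most $p+3$ vertices from $\Theta$ leaves only one component that contains a cycle. A tree component with $r$ vertices is attached by $r+2$ edges, so at most $4p+12$ vertices of $\Theta$ lie outside the large component.

The second is elementary. On a connected bipartite graph, prescribe at each vertex the product of the values on the incident edges. A solution exists exactly when the prescribed products have the same total on the two sides. The values on the edges outside a spanning tree are then free coordinates.

Deleting only the $o_l$ leaves $\Theta$ connected, since a tree component would have a vertex adjacent to two of them. Choose the $\alpha(R_i)$ with product $\lambda$. The condition for solving on the remaining edges is $\lambda^p=1$. So $V_\lambda$ is a coset of the split torus $V_1$ and is defined over $\QQ(\lambda)$. This proves the first assertion.

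Now take at most three blocks, and delete them together with the $o_l$. The vertices outside the large component span a forest, with at most one $o_l$ in each tree. Merge the $o_l$ into one extra block $\{R_1,R_2,R_3\}$. We obtain a set of blocks, including the given ones, whose incidence graph with their points is a forest. By the second fact, every map on these points with product $1$ on these blocks extends to an element of $V_1$.

Propagating values along the forest and acting by $V_1$, we can therefore:
\begin{enumerate}
\item[(a)] put a block in an arbitrary position;
\item[(b)] move a point, while fixing a block that does not contain it;
\item[(c)] rotate a block about one of its points, while fixing two other vertices of the forest, provided that the block is not on a path joining them.
\end{enumerate}
By (b), the verticals are distinct for generic $\alpha$. Since $V_\lambda$ is irreducible, it remains to examine triples of lines that meet at a point other than $O$ for all $\alpha\in V_\lambda$. Such a triple contains at most one vertical.

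\smallskip
\emph{Lines attached to one block.} By (a), we may use affine coordinates $(u,v)$ in which
\[
h_{P_i}:\ u=u_i,\qquad L:\ v=0,\qquad D_i:\ v=\mu_i(u-u_i),
\]
with the $\mu_i$ generic. Each of the ten lines $D_i$, $L$, $T_{ij}$ has an equation $v=\sum\mu_if_i(u)$. Here $f_i$ is one of four affine functions: $0$, $u-u_i$, and the two functions that agree with $u-u_i$ at one of $u_j,u_k$ and vanish at the other. The last two occur only for $T_{ji}$ and $T_{ki}$. No three of these four functions are collinear in the plane of affine functions.

Suppose that three of the ten lines are concurrent for all $\mu$. The two differences of their equations are pointwise dependent linear maps from $\CC^3$ to that plane. So they are proportional, or their images lie in one line. Non-collinearity excludes the first case.

In the second case, the common point has a constant abscissa. For any two of the lines, this abscissa is a common zero of the three differences $f_i-f_i'$. For the pair $T_{ji},T_{ki}$ there is no common zero, since two of the differences are $u-u_j$ and $-(u-u_k)$. For every other pair, each non-zero difference vanishes at one of $u_1,u_2,u_3$.

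So we only have to examine the verticals, say $u=u_1$. There eight of the lines take the prescribed values $0$, $\mu_2(u_1-u_2)$ and $\mu_3(u_1-u_3)$. The value of $T_{21}$ involves exactly $\mu_1,\mu_2$, and that of $T_{31}$ exactly $\mu_1,\mu_3$. Hence there is no further incidence.

By (b), no intersection point of two of the ten lines lies on a vertical $h_P$ with $P\notin L$. In particular, grid points lie only on the prescribed lines.

\smallskip
\emph{Transversals from several blocks.} Among three vertices of a forest, at most one lies between the other two. So by (c), one transversal $T$ of the triple belongs to a block $L$ that can rotate, say about $P_1$, while the other two lines stay fixed. All positions of $T$ then pass through the common point.

If $T$ has a grid point on $h_{P_1}$, that grid point must be the common point, and the incidence is prescribed. Otherwise $T$ is, up to symmetry, the line joining $D_3\cap h_{P_2}$ to $D_1\cap h_{P_3}$. These points correspond under a projectivity $D_3\to D_1$.

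This projectivity does not fix $D_1\cap D_3$. Indeed, if $h_{P_3}$ passes through that vertex, then $L=D_1$ and $P_2=D_1\cap D_2$, so $h_{P_2}$ does not pass through it. The lines $T$ therefore envelop a smooth conic, and they have no common point. \qed

\subsection{Proof of Proposition~\ref{prop:graph}}

Two grid points are joined by a line of the arrangement in exactly three cases: they lie on the same $D_i$, they lie on the same vertical, or they have the same color and come from adjacent elements of $\mathcal P$. Let $T$ have color $c$ and belong to the block $L$.

Suppose that $z=D_i$. Then $T$ is short. A point of $D_i$ joined to both grid points of $T$ has color $c$, and it comes from an element adjacent to two elements of $L$. It is thus the third vertex of the triangle with side $T$. As there is only one such point, there is no cycle.

Suppose that $z$ is a transversal, of color $c'$. The edges $D_i$ form a matching, so a cycle would contain two disjoint edges of other kinds. If $c=c'$, these are transversals, and they give a $4$-cycle in the adjacency graph, which is impossible. If $c\neq c'$, they are verticals. Then $z$ belongs to $L$, one of $T,z$ is short, and the cycle consists of two verticals and two lines $D_i$. This gives $\{i+c,j+c\}=\{i+c',j+c'\}$ for some $i\ne j$, so $c=c'$, a contradiction.

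The graph $\Gamma(T,h_\infty)$ is a star. Finally, let $z=h_P$. The vertices on $z$ other than $O$ and $P^c$ have degree at most one. If $P\notin L$, then $P^c$ is joined to $T$ by at most one transversal and at most one $D_i$. If $P\in L$, then $T$ is short, and $P^c$ is joined to it exactly by the other two sides of its triangle. The statement follows. \qed

\subsection{Proof of Proposition~\ref{prop:high}}

Let the transversal $T$ meet $z$ in a double point. By (J), for every line $b$,
\[
x_z[T,b]=x_T[z,b].
\]
This element vanishes unless $b$ is an edge of $\Gamma(T,z)$. By (R), these elements sum to zero at every vertex of the graph. So they vanish off the cycle, and on the cycle they equal $\pm\varepsilon$ for a single element $\varepsilon=\varepsilon_{T,z}\in\fB_1$. There is one such element for each special fiber. Let $\fE$ be the submodule that they generate.

Let $\fN$ be generated by the elements $x_z[a,b]$ with $z,a,b$ not concurrent. In $\fB/\fN$, the brackets at a multiple point $Q$ generate a quotient of $\fB_Q$. Hence $\fB/\fN\to\bigoplus_Q\fB_Q$ is injective. It is therefore enough to prove two claims.

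\smallskip
\emph{Claim 1. In degrees at least $2$, $\fE$ injects into the sum of the $\fB_X$ over the quadrangles $X\in\X$.}

Let $\varepsilon=\varepsilon_{T,h}$ come from $X=OA_1A_2A_3$, labelled as in Proposition~\ref{prop:graph}. We first show that $x_z\varepsilon=0$ for $z\notin X$.

Suppose that $z$ meets $T$ in a double point. We have $x_z\varepsilon=\pm x_hx_z[T,b]$ both for $b=A_1A_3$ and for $b=A_2A_3$. These two lines cannot both lie on a cycle of $\Gamma(T,z)$, because that would force $z=OA_3=h$. So $x_z\varepsilon=0$.

Suppose that $z$ meets $T$ in a multiple point. Then $z$ meets some edge $b$ of the cycle of $\Gamma(T,h)$ in a double point:
\begin{itemize}
\item if $z$ is a transversal, take one of $OA_1$ and $OA_2$;
\item if $z$ is the third vertical of a long line $T$, take $A_1A_3$;
\item if $z=D_i$, take $A_2A_3$ when that line is some $D_j$, and otherwise take the short side opposite to the vertex $z\cap T$.
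\end{itemize}
By (J), $x_z\varepsilon=\pm x_zx_T[h,b]=\pm x_bx_T[h,z]$. This is zero, as $z$ is not on the cycle.

For each vertex $V$ of $X$, the element $\varepsilon$ is a multiple of a bracket of two lines through $V$. So $\sum_{a\ni V}x_a$ annihilates it. Since $2$ is invertible, these four relations show that $S$ acts on $\varepsilon$ through the polynomial ring $S_X=\operatorname{Sym}(H_X\otimes\Bbbk)$ in two variables.

Let $\{T',h'\}$ be a second special fiber of $X$. Then $S_X=\Bbbk[x_T,x_{T'}]$, and
\[
\varepsilon=\pm x_T[h,h'],\qquad \varepsilon'=\varepsilon_{T',h'}=\pm x_{T'}[h,h'].
\]
If there is a third special fiber $\{T'',h''\}$, the same formulas give $x_T\varepsilon''=\pm x_{T''}\varepsilon$ and $x_{T'}\varepsilon''=\pm x_{T''}\varepsilon'$.

So in degree $n\geq2$, the part of $\fE$ coming from $X$ is spanned by the elements $x_T^rx_{T'}^{n-r}[h,h']$, for $0\le r\le n$. These map to a basis of $(\fB_X)_n$. They map to zero for all other members of $\X$, since none of those contains a special fiber of $X$. This proves Claim~1.

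\smallskip
\emph{Claim 2. $\fN_n\subset\fE$ for $n\ge3$.}

From now on we compute modulo $\fE$. We first prove that
\begin{equation}\label{eq:T}
x_T[a,b]=0\quad\text{if $T$ is a transversal and } Q=a\cap b\notin T .
\end{equation}
This is known if $a$ or $b$ meets $T$ in a double point. By (R), it follows whenever at most two lines through $Q$ meet $T$ in multiple points.

A grid point off $T$ is joined to at most two multiple points of $T$. So the only remaining case is $Q=O$, with $T$ long and $a,b$ the verticals through two of its points $P_i,P_j$. Sum the identity
\[
x_T[a',b']=x_{a'}[T,b']-x_{b'}[T,a']
\]
over all lines $a'\ni P_i$ and $b'\ni P_j$ other than $T$. The right side sums to zero by (R). On the left, every term except $x_T[a,b]$ is already known to vanish. This proves~\eqref{eq:T}.

It follows that $x_T\fN=0$. Indeed, consider a generator $x_z[a,b]$. If $a\cap b\notin T$, apply~\eqref{eq:T}. Otherwise, by (R) we may assume $a,b\ne T$. Then $x_z[a,b]=x_a[z,b]-x_b[z,a]$, and~\eqref{eq:T} applies to both terms.

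Next, $\fN$ is generated by the elements
\[
\sigma_T^{ij}=x_j[T,D_i]=x_i[T,D_j],
\]
where $T$ has grid points on $D_i$ and $D_j$. To see this, consider a non-concurrent triple.
\begin{itemize}
\item If it contains two transversals, it contributes nothing, by (J) and~\eqref{eq:T}.
\item If it is $T,a,b$ with only one transversal, it contributes $x_a[T,b]=x_b[T,a]$. This vanishes unless $a$ and $b$ meet $T$ in grid points. There (R) lets us replace a vertical by $D_i$, up to sign.
\item If it contains no transversal, (J) reduces it to multiples of brackets $[D_i,h]$ with $h$ vertical. Then $[D_i,h]=\sum_{T\ni D_i\cap h}[T,D_i]$ reduces it to the previous case.
\end{itemize}
The last formula and the identity $x_j[D_i,h]=x_i[D_j,h]$ also give
\begin{equation}\label{eq:flow}
\sum_{T\ni D_i\cap h}\sigma_T^{ij}=\sum_{T\ni D_j\cap h}\sigma_T^{ij}.
\end{equation}

The element $\sigma_T^{ij}$ is annihilated by $x_z$ if $z$ is a transversal or meets $T$ in a double point. It is also annihilated by $x_l+x_h$ for every grid point $Q=D_l\cap h$ of $T$. Indeed, we may assume $i\ne l$, and then (J) and~\eqref{eq:T} give
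\[
(x_l+x_h)[T,D_i]=x_i\sum_{b\ni Q}[T,b]=0 .
\]
So each variable acts on $\sigma_T^{ij}$ as zero or as $\pm x_h$, for a vertical $h$ carrying a grid point of $T$.

Fix a block $L$, and put $y_l=x_{h_{P_l}}$. Take $(i,j)=(1,2)$, and let $\sigma,\sigma',\sigma''$ be the elements attached to $L$, $T_{12}$, $T_{21}$. We have $y_2\sigma'=y_1\sigma''=0$. The block $L$ contributes to~\eqref{eq:flow} the terms
\[
\sigma-\sigma'\ \text{ at }h_{P_1},\qquad \sigma''-\sigma\ \text{ at }h_{P_2},\qquad \sigma'-\sigma''\ \text{ at }h_{P_3}.
\]
Multiplying the relation at $h_{P_l}$ by $y_m$, with $m\ne l$, removes the contributions of all other blocks. The six resulting equations show that $y_1$ and $y_2$ annihilate $\sigma,\sigma',\sigma''$, and that
\[
y_3\sigma=y_3\sigma'=y_3\sigma''=-x_3x_2[L,D_1].
\]
By (J), the last element is symmetric in the indices $1,2,3$. It is annihilated by $y_1$ and $y_2$, so the same argument for another pair $(i,j)$ shows that $y_3$ annihilates it too. Hence every $\sigma_T^{ij}$ is annihilated by all monomials of degree two. This proves Claim~2. \qed

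\subsection{Proof of Proposition~\ref{prop:form}}

We eliminate $h_\infty$, using $\sum x_a=0$ and $\sum_b[a,b]=0$. Then $S$ is the polynomial ring on the other lines, and the relations (R) at points of $h_\infty$ follow from those at the other points. Given linear forms $f_a$ on $S_3$, put
\[
\varphi(s[a,b])=f_b(sx_a)-f_a(sx_b),\qquad s\in S_2 .
\]
This formula respects (J). We choose the $f_a$ so that it respects (R).

For a transversal $T$, define a ring homomorphism $\pi_T:S\to\FF_p[x_1,x_2,x_3]$ as follows. For each grid point $D_i\cap h$ of $T$, send $x_i\mapsto x_i$ and $x_h\mapsto-x_i$. Send all other variables to $0$. For a block $L$ and its short lines, set
\begin{align*}
f_L(s)&=n_L\cdot\big(\text{coefficient of }x_1x_2x_3\text{ in }\pi_L(s)\big),\\
f_{T_{ij}}(s)&=n_L\cdot\big(\text{coefficient of }x_i^2x_j\text{ in }\pi_{T_{ij}}(s)\big).
\end{align*}
Put $f_{i,h}=\sum_{T\ni D_i\cap h}f_T$. We claim that
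\begin{equation}\label{eq:compat}
f_{i,h}(x_ix_js)=f_{j,h}(x_ix_js)\qquad\text{for all } s=\textstyle\sum s_ax_a\in S_1 .
\end{equation}

Take $(i,j)=(1,2)$, and write $s_l=s_{D_l}$ and $t=s_{h_{P_3}}$. On $x_1x_2s$, the forms attached to $L$, $T_{12}$, $T_{21}$ take the values
\[
n_L(s_3-t),\qquad n_L(s_1-t),\qquad n_L(s_2-t),
\]
and the other four forms of the block vanish. So the block contributes to the difference of the two sides of~\eqref{eq:compat} the amounts
\[
n_L(s_3-s_1)\ \text{ at }h_{P_1},\qquad n_L(s_2-s_3)\ \text{ at }h_{P_2},\qquad n_L(s_1-s_2)\ \text{ at }h_{P_3}.
\]
At a given vertical, these depend on the block only through $n_L$. They sum to zero in $\FF_p$ by~\eqref{eq:weights}, which proves the claim.

Now put $f_{D_i}=0$. For a vertical $h$, define $f_h$ on monomials: it equals $-f_{i,h}$ on those divisible by $x_i$, and $0$ on those divisible by none of $x_1,x_2,x_3$. This is consistent by~\eqref{eq:compat}.

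The relation (R) for a line $a$ at a point $Q$ requires
\[
\sum_{b\ni Q}f_b(sx_a)=f_a\Big(s\sum_{b\ni Q}x_b\Big).
\]
If $a$ is a transversal, both sides vanish: every $f_b$ vanishes on multiples of $x_a$, and $\pi_a(\sum_{b\ni Q}x_b)=0$. If $a=D_i$ and $Q$ is a grid point, the equation is the definition of $f_h$. At $D_i\cap D_j$ it is trivial. At each point, the one remaining relation follows from the others, since their sum is identically zero. So $\varphi$ is defined on $\fB_2$.

Finally, $\varphi(x_1x_2[a,D_3])=-f_a(x_1x_2x_3)$. This is $-n_L$ for a long line $L$. It is $0$ for the short lines and for the $D_i$, and it is $0$ for the verticals by~\eqref{eq:weights}. \qed

\end{document}
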